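\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\overline{M}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{a}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\dv}{\operatorname{div}}

\newtheoremstyle{mystyle}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{mystyle}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheoremstyle{myreview}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{myreview}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Opie's extremal divisors via cross-ratios]{Opie's extremal divisors on moduli spaces of rational curves via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

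\begin{abstract}
Opie showed that certain Chen--Coskun divisors $D_k\subset\M_{0,k+5}$ generate extremal rays of the pseudoeffective cone and, for $k\geq 2$, violate a conjecture of Castravet and Tevelev. We give a short proof in which no divisor class is computed. Extremality follows from the regularity of a product of cross-ratios along explicit curves, and hypertree divisors are ruled out by inspecting three lines in the plane.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $M_{0,n}$ be the space of configurations of $n$ distinct points on $\Pj^1$ up to projective equivalence, over an algebraically closed field of any characteristic. Its compactification $\M_{0,n}$ by stable curves is smooth and projective. The boundary has prime components $\delta_I$, on which a node cuts off exactly the markings in $I$. We write $\Eff$ for the closure of the cone of effective divisor classes.

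In \cite{CT}, Castravet and Tevelev obtained extremal rays of $\Eff(\M_{0,n})$ by projecting planar configurations indexed by irreducible hypertrees. They proposed the following

\begin{Conjecture}\label{conj}
Every effective divisor class on $\M_{0,n}$ is a non-negative combination of boundary divisors, divisors of irreducible hypertrees, and pull-backs of the latter under forgetful morphisms.
\end{Conjecture}

Opie \cite{O} disproved this using the divisors of Chen and Coskun \cite{CC} on $\M_{1,n}$. Each of these gives a divisor $\Lambda_\z\subset\M_{0,n+2}$, indexed by an $n$-tuple of integers $\z$ with sum zero; the definition is recalled in \S\ref{cc}. Put
$$D_k=\Lambda_{(k,1,-1,\dots,-1)}\subset\M_{0,k+5}.$$
Our purpose is to give a short proof of the main result of \cite{O}.

\begin{Theorem}[Opie]\label{main}
For every $k\geq 1$, $D_k$ is a rigid non-boundary prime divisor which generates an extremal ray, and even an edge, of $\Eff(\M_{0,k+5})$. For $k\geq 2$, its class lies outside the cone generated by boundary divisors, hypertree divisors and their pull-backs. Hence \ref{conj} fails for every $n\geq 7$.
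\end{Theorem}

The proof in \cite{O} rests on divisor classes. It expresses the class of a divisor in a Kapranov basis through multiplicities of a polynomial along partial diagonals, finds these multiplicities for $\Lambda_\z$, and intersects the result with a covering curve. A degree bound from determinantal equations then excludes hypertree divisors. Extremality of $D_k$ is also a special case of a theorem of Mullane \cite[Theorem 1.6]{M}, proved with multi-scale differentials (see \ref{ex1}). Doran, Giansiracusa and Jensen \cite{DGJ} independently found different counterexamples to \ref{conj}. More recent work shows that $\Eff(\M_{0,n})$ is not even polyhedral, for $n\geq10$ \cite{CLTU}, $n\geq 8$ \cite{M} and $n=7$ \cite{B}.

In \S\ref{cc}, we write $\Lambda_\z$ as $\{u=1\}$, where $u$ is a product of cross-ratios. The same level set of $u$ contains a boundary divisor $\delta$. Therefore a non-boundary curve which meets $\delta$ and avoids the poles of $u$ is negative on $\Lambda_\z$. This is the classical reason why a component of a reducible fiber is negative, and it replaces all of the class computations. Our coordinates are those of Losev and Manin \cite{LoM}, and $\delta$ is the divisor over the identity of their torus, as in \cite{CT2}.

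In \S\ref{ht}, we show that an equality between $\Lambda_\z$ and a hypertree divisor would force the $a_i$ to sum to zero along certain lines in the plane. This uses only the definition of a hypertree divisor, and replaces the determinantal equations.

In \S\ref{counterex}, we prove \ref{main}. We keep Opie's strategy of finding a negative covering family, and our curves are a parameterization of those in \cite{O}. The known criterion that passes from such a family to extremality is proved in \S\ref{conditions}. No result of \cite{O} or \cite{CT} is used. Beyond basic properties of $\M_{0,n}$, we quote only the fact that a pseudoeffective cone contains no line.

In \S\ref{more}, which is not needed for \ref{main}, we apply the same argument to other $n$-tuples.

\section{Chen--Coskun divisors and cross-ratios}\label{cc}

Throughout, $n\geq 3$ and $\z=(a_1,\dots,a_n)$ consists of nonzero integers with sum $0$ and greatest common divisor $1$. We call the markings on $\M_{0,n+2}$ by the names $p_1,\dots,p_n,p_0,p_\infty$. As in \cite[\S4]{O}, the \textbf{Chen--Coskun divisor} $\Lambda_\z$ is the closure of the locus in $M_{0,n+2}$ where $\sum a_ip_i$ is principal on the nodal curve obtained by gluing $p_0$ to $p_\infty$. If $h$ is a rational function on $\Pj^1$ with divisor $\sum a_ip_i$, the condition is $u=1$, where
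\begin{equation}\label{uh}
u=h(p_0)/h(p_\infty).
\end{equation}

Choose a coordinate $x$ on $\Pj^1$ with $p_0=0$ and $p_\infty=\infty$, and let $x_i$ be the coordinate of $p_i$. This identifies $M_{0,n+2}$ with the complement of the diagonals $x_i=x_j$ in the torus $\Gm^n/\Gm$. Taking $h=\prod(x-x_i)^{a_i}$ gives
\begin{equation}\label{ux}
u=x_1^{a_1}\cdots x_n^{a_n}.
\end{equation}
This character is primitive, so it belongs to a system of coordinates on the torus. Hence $u=1$ defines a reduced irreducible hypersurface, which is not a diagonal because $u$ involves at least three variables. Thus $\Lambda_\z$ is a non-boundary prime divisor.

Each $x_i/x_j$ with $i\neq j$ is a \textbf{cross-ratio}: it extends to the morphism $\M_{0,n+2}\to\M_{0,4}\simeq\Pj^1$ that remembers only $p_i,p_j,p_0,p_\infty$. It is therefore a regular function near any point where its value is finite. Its value is $1$ exactly when a node separates $p_i,p_j$ from $p_0,p_\infty$. Let $\delta=\delta_{\{0,\infty\}}$.

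\begin{Lemma}\label{delta}
A point of $\M_{0,n+2}$ lies in $\delta$ if and only if every $x_i/x_j$ equals $1$ there.
\end{Lemma}

\begin{proof}
The forward implication is clear. Conversely, suppose that for each $2\leq j\leq n$ some node cuts off a subcurve containing $p_1,p_j$ and neither of $p_0,p_\infty$. These nodes lie on the path from $p_1$ to $p_0$, so the subcurves are nested. The largest one contains all of $p_1,\dots,p_n$.
\end{proof}

\begin{Lemma}\label{negative}
Let $f\colon\Pj^1\to\M_{0,n+2}$ be a morphism whose image meets both $M_{0,n+2}$ and $\delta$, and let $C=f_*[\Pj^1]$. If $u$ is regular at every point of the image, then $C\cdot\Lambda_\z<0$.
\end{Lemma}

\begin{proof}
Write
$$\dv(u-1)=\Lambda_\z+Z-W,$$
where $W$ is the divisor of poles of $u$, and $Z$ is effective and supported on the boundary. Since $\sum a_i=0$, the function $u$ is a product of cross-ratios. So it equals $1$ along $\delta$, and $Z\geq\delta$. The curve is disjoint from $W$ and does not lie in the boundary. Hence
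$$C\cdot\Lambda_\z=-C\cdot Z\leq -C\cdot\delta<0.\qedhere$$
\end{proof}

\begin{Lemma}\label{pullback}
$\Lambda_\z$ is not a component of the pull-back of a divisor under a morphism forgetting one or more markings.
\end{Lemma}

\begin{proof}
Otherwise, starting from a general point of $\Lambda_\z$, we could move one marking freely while keeping $u=1$. But $u$ is a nonconstant function of each single marking: for $p_0$ and $p_\infty$ by \eqref{uh}, and for the others by \eqref{ux}.
\end{proof}

\section{Hypertree divisors and lines of weight zero}\label{ht}

We recall the definitions of \cite{CT}. A \textbf{hypertree} $\Gamma$ on the set of markings $N$ consists of subsets $\Gamma_1,\dots,\Gamma_d$ of size at least three, covering each marking at least twice, such that
$$\sum_{j\in S}(|\Gamma_j|-2)\leq\Bigl|\bigcup_{j\in S}\Gamma_j\Bigr|-2$$
for all nonempty $S\subset\{1,\dots,d\}$, with equality when $|S|=d$. It is \textbf{irreducible} if the inequality is strict for $1<|S|<d$. A \textbf{planar realization} is a family of distinct points $P_i\in\Pj^2$, $i\in N$, in which three or more points are collinear exactly when their indices lie in one $\Gamma_j$. Projecting realizations from points of $\Pj^2$ gives a locus in $M_{0,|N|}$, whose closure is the \textbf{hypertree divisor} $D_\Gamma$.

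Since $d\geq2$, the equality for $|S|=d$ shows that no $\Gamma_j$ is all of $N$. So a planar realization does not lie on a line. We need no other consequence of the axioms.

\begin{Lemma}\label{lines}
Suppose that $\Lambda_\z$ is a component of $D_\Gamma$. Then there are distinct points $P_1,\dots,P_n,P_0,P_\infty\in\Pj^2$, not all collinear, such that every line $L$ through exactly one of $P_0,P_\infty$ satisfies
\begin{equation}\label{zero}
\sum_{\substack{1\leq i\leq n\\ P_i\in L}}a_i=0.
\end{equation}
\end{Lemma}

\begin{proof}
Some projection of some realization $(P_i)$ lies on $\Lambda_\z$ and on no other component of $D_\Gamma$. The projections of this realization form an irreducible set, so they all lie on $\Lambda_\z$. Choose vectors representing the points. Projection from a general point $Q$ gives
$$x_i=\frac{\det(Q,P_0,P_i)}{\det(Q,P_\infty,P_i)}.$$
As functions of $Q$, the numerator and denominator are equations of the lines $P_0P_i$ and $P_\infty P_i$. Thus the sum in \eqref{zero} is, up to sign, the order of vanishing of $\prod x_i^{a_i}$ along $L$. But this function of $Q$ is identically $1$.
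\end{proof}

\section{The divisors $D_k$ and the Castravet--Tevelev conjecture}\label{counterex}

Now let $k\geq1$, $n=k+3$ and $\z=(k,1,-1,\dots,-1)$. Scale the coordinates so that $(x_1,\dots,x_n)=(1,y,z_1,\dots,z_{k+1})$. Then
$$u=\frac{y}{z_1\cdots z_{k+1}},$$
and $D_k$ is given on the interior by $y=z_1\cdots z_{k+1}$. For $2k+2$ distinct scalars $\alpha_i,\beta_i$, set
\begin{equation}\label{curve}
z_i(t)=\frac{t-\alpha_i}{t-\beta_i},\qquad y(t)=z_1(t)\cdots z_{k+1}(t).
\end{equation}
The functions $1,y,z_1,\dots,z_{k+1}$ are distinct, since they have different zeros. So \eqref{curve} is a point of $D_k\cap M_{0,k+5}$ for general $t$, and it extends to a morphism $f\colon\Pj^1\to D_k$. The values $z_i(0)=\alpha_i/\beta_i$ can be chosen generically, so these curves sweep out a dense subset of $D_k$.

\begin{Lemma}\label{pairing}
The class $C=f_*[\Pj^1]$ satisfies $C\cdot D_k<0$.
\end{Lemma}

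\begin{proof}
We apply \ref{negative}. All cross-ratios equal $1$ at $t=\infty$, so $f(\infty)\in\delta$ by \ref{delta}. Given any $t\in\Pj^1$, there is an index $i$ such that $z_j(t)\neq0,\infty$ for all $j\neq i$. Factor $u$ into cross-ratios on $\M_{0,k+5}$ as
$$u=\frac{y}{z_i}\cdot\prod_{j\neq i}\frac{1}{z_j}.$$
At $f(t)$, the cross-ratio $y/z_i$ has the finite value $\prod_{j\neq i}z_j(t)$, and the other factors are also finite. So $u$ is regular at $f(t)$.
\end{proof}

\begin{Lemma}\label{notht}
For $k\geq2$, $D_k$ is not a component of any $D_\Gamma$.
\end{Lemma}

\begin{proof}
Otherwise take points as in \ref{lines}, and call $a_i$ the weight of $P_i$. Only $P_1$ and $P_2$ have positive weight. Some $P_i$ lies off the line $P_0P_\infty$, and by \eqref{zero} for $P_0P_i$, so does a point $R$ of weight $-1$.

By \eqref{zero}, each of the lines $RP_0$ and $RP_\infty$ contains a point of positive weight. They meet only at $R$, so by symmetry we may assume that $P_1\in RP_0$ and $P_2\in RP_\infty$. Since $P_1$ has weight $k\geq2$, the line $RP_0$ contains a second point $R'$ of weight $-1$.

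The line $R'P_\infty$ meets $RP_0$ only at $R'$, and meets $RP_\infty$ only at $P_\infty$. So it misses $P_0$, $P_1$ and $P_2$. Its total weight is therefore negative, contradicting \eqref{zero}.
\end{proof}

\begin{proof}[Proof of \ref{main}]
We saw in \S\ref{cc} that $D_k$ is a non-boundary prime divisor. By \ref{pairing}, the criterion \ref{criterion} below applies to the curves \eqref{curve}. So $D_k$ is rigid and generates an edge, hence an extremal ray.

Let $k\geq2$, and let $G$ be a boundary divisor, a hypertree divisor, or the pull-back of one. By \ref{notht} and \ref{pullback}, $D_k$ is not a component of $G$. Thus $C\cdot G\geq0$ by \ref{criterion}(a). Since $C\cdot D_k<0$, the class of $D_k$ is not a non-negative combination of such divisors.
\end{proof}

\begin{Remark}
In the coordinate $1/(1-x)$, the marking $p_1$ is at infinity, and all other markings except $p_2$ are affine-linear in $t$. This identifies \eqref{curve} with the curves of \cite[\S5]{O}, which are defined there as plane sections of a hypersurface in a Kapranov model.
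\end{Remark}

\section{Covering families of curves and edges}\label{conditions}

A prime divisor $D$ on a smooth projective variety $X$ is \textbf{rigid} if $|mD|=\{mD\}$ for all $m\geq1$. It generates an \textbf{edge} of $\Eff(X)$ if the line $\R D$ is the common kernel of a set of linear forms that are non-negative on $\Eff(X)$. An edge is an extremal ray: if $D=v+w$ with $v,w\in\Eff(X)$, then all these forms vanish on $v$ and $w$.

By a \textbf{covering family} of $D$ we mean a dominant rational map $\Aff^r\times\Pj^1\dashrightarrow D$. Its indeterminacy locus has codimension at least two, so it is a morphism on $S\times\Pj^1$ for some dense open $S\subset\Aff^r$. The curves parameterized by $S$ have a common numerical class $C$.

The next lemma is known: see \cite[Lemma 4.1]{CC}, and \cite[6.4]{O} for the statement about edges.

\begin{Lemma}\label{criterion}
Suppose that $D$ has a covering family with $C\cdot D<0$. Then:
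\begin{itemize}
\item[(a)] $C\cdot G\geq0$ for every effective divisor $G$ not containing $D$;
\item[(b)] $D$ is rigid;
\item[(c)] $D$ generates an edge of $\Eff(X)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Some curve of the family is not contained in $G$.

(b) Write a member of $|mD|$ as $eD+G$, with $G$ as in (a). Then $(m-e)\,C\cdot D=C\cdot G\geq0$, so $e\geq m$. The divisor $(e-m)D+G$ is effective and linearly trivial, hence zero.

(c) The linear map
$$\rho(v)=v-\frac{C\cdot v}{C\cdot D}\,D$$
has kernel $\R D$. By (a), it adds a non-negative multiple of $D$ to every prime divisor other than $D$, so it maps $\Eff(X)$ into itself. The closed cone $\Eff(X)$ contains no line \cite[Lemma 4.6 and Remark 4.7]{LaM}, so the linear forms $\ell$ that are non-negative on it have common kernel $0$. The forms $\ell\circ\rho$ are then non-negative on $\Eff(X)$ and have common kernel $\R D$.
\end{proof}

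\section{Further extremal examples}\label{more}

The proof of \ref{pairing} works because the markings that move to $0$ or $\infty$ together have total weight zero. Let $\z$ be as in \S\ref{cc}, and call a nonempty set $I\subset\{1,\dots,n\}$ a \textbf{zero-sum set} if $\sum_{i\in I}a_i=0$.

\begin{Theorem}\label{general}
If the indicator vectors of the zero-sum sets span the hyperplane $\z^\perp\subset\mathbb{Q}^n$, then $\Lambda_\z$ is rigid and generates an edge of $\Eff(\M_{0,n+2})$.
\end{Theorem}

\begin{proof}
Choose general scalars $\alpha_I,\beta_I$ for each zero-sum set $I$, and put
$$w_I(t)=\frac{t-\alpha_I}{t-\beta_I},\qquad x_i(t)=\prod_{I\ni i}w_I(t).$$
The homomorphism of tori $(w_I)\mapsto(x_i)$ lands in the subtorus $\{u=1\}$ of $\Gm^n$. By hypothesis its image has dimension $n-1$, so the image is that subtorus. Evaluating at $t=0$ shows that we obtain a covering family of $\Lambda_\z$, whose general member $f$ meets $M_{0,n+2}$. By \ref{delta}, $f(\infty)\in\delta$.

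Given $t\in\Pj^1$, choose $I$ so that $w_J(t)\neq0,\infty$ for all $J\neq I$. The $a_i$ sum to zero over $I$ and over its complement. Hence $u$ is a product of cross-ratios $x_i/x_j$ with $i,j$ both in $I$ or both outside $I$. Along the curve these do not involve $w_I$, so they are finite at $f(t)$. Now apply \ref{negative} and \ref{criterion}.
\end{proof}

\begin{Example}\label{ex1}
Let $\z=(a_1,\dots,a_m,-1,\dots,-1)$ with $m\geq2$ and $a_1,\dots,a_m>0$. An index $i\leq m$ together with any $a_i$ indices greater than $m$ forms a zero-sum set. Since $0<a_1<n-m$, a vector orthogonal to all of these has equal entries in positions greater than $m$, and is then proportional to $\z$. So \ref{general} applies.

This family contains the rigid divisors of \cite[7.2]{O}. It is also the case of \cite[Theorem 1.6]{M} in which two residues sum to zero: the residues of $h\,dx/x$ at $p_0$ and $p_\infty$ are $h(p_0)$ and $-h(p_\infty)$.
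\end{Example}

\begin{Example}
For $\z=(2,1,1,-1,-1,-2)$, the zero-sum sets $\{1,6\}$, $\{2,4\}$, $\{2,5\}$, $\{3,4\}$ and $\{1,4,5\}$ have independent indicator vectors. So $\Lambda_\z\subset\M_{0,8}$ is extremal. Accordingly, the hypothesis $k\geq dm$ in the non-extremal example \cite[7.6]{O} should read $k>dm$, which is what \cite[7.5]{O} gives.
\end{Example}

\end{document}
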